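\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ln}{\mathbf{L}^{n}}
\newcommand{\Ls}{\mathbf{L}^{n}_{\sigma}}
\newcommand{\Li}{\mathbf{L}^{\infty}}
\newcommand{\B}{\mathbf{B}_{\infty}^{-1,\infty}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}_{\infty}^{-1,\infty}}

\begin{document}

\title[A fixed-step proof of May's blow-up criterion]
{A fixed-step proof of May's blow-up criterion in $\B$ for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} R.~May proved that a Navier--Stokes solution $u\in C([0,T^*);\Ln)$ with finite maximal time $T^*$ cannot remain, near $T^*$, in a small ball of $\B$ centred at a Schwartz field. We derive this from the contraction principle for bounded data, applied repeatedly with one fixed time step. The same induction shows that $u$ is bounded, hence smooth, on compact subintervals of $(0,T^*)$.

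\smallskip

\noindent\textbf{R\'esum\'e.} Nous red\'emontrons le crit\`ere d'explosion de R.~May dans $\B$ en it\'erant, avec un pas de temps constant, le th\'eor\`eme du point fixe pour des donn\'ees born\'ees. La r\'egularit\'e de la solution r\'esulte de la m\^eme r\'ecurrence.

\section{Introduction and statement of the results}

Throughout, $n\ge3$, and bold letters denote spaces of vector fields on $\R^n$. The index $\sigma$ means divergence free. Vectors and matrices carry their Euclidean norms, and $\|\cdot\|_p$ is the $L^p$ norm. The space $\B$ is normed by $\sup_{j\ge-1}2^{-j}\|\Delta_jf\|_\infty$, where the $\Delta_j$ are the inhomogeneous dyadic blocks. The closure of the Schwartz fields in $\B$ is written $\Bt$; it contains $\Ln$.

By a \emph{solution} on an interval $I$ starting at $0$, with datum $a\in\Ls$, we mean a function $v\in C(I;\Ls)$ such that
\begin{equation}\tag{NS}
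v(t)=e^{t\Delta}a-Q(v\otimes v)(t),\qquad
QF(t)=\int_0^te^{(t-s)\Delta}\,\mathbb P\nabla\cdot F(s)\,ds,
\end{equation}
where $\mathbb P$ is the Leray projector. We fix $u_0\in\Ls$ and let $u$ be the maximal solution with this datum, defined on $[0,T^*)$.

Suppose that $T^*$ is finite. The norms $\|u(t)\|_p$ with $p>n$ then blow up, at rates found by Leray \cite{Ler} and Giga \cite{Gig}. In the critical space $\Ln$, Sohr and von Wahl \cite{SW} and Kozono and Sohr \cite{KS} showed that $u(t)$ has no limit at $T^*$. For finite energy solutions with $n=3$, Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that it is unbounded. The subject of this note is the following result of May \cite{May}, which concerns a much weaker norm.

\begin{theorem}[May]\label{main}
The solution $u$ is smooth on $(0,T^*)\times\R^n$. Moreover, there is $\varepsilon_*=\varepsilon_*(n)>0$ such that, if $T^*<\infty$,
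\begin{equation}\label{goal}
\limsup_{t\to T^*}\|u(t)-\omega\|_{\B}\ge\varepsilon_*
\qquad\text{for every }\omega\in\Bt.
\end{equation}
\end{theorem}

May first identifies $u$ with Kato's maximal solution by means of a lifespan estimate. He then proves a continuation criterion in $\Li$, and finally bounds a H\"older norm using paraproducts and maximal regularity. His recent paper \cite{May26} still refers to that argument. Related criteria were obtained by Cheskidov and Shvydkoy \cite{CS} through frequency localized energy estimates, and by Farhat, Gruji\'c and Leitmeyer \cite{FGL} through analyticity and sparseness. Hmidi and Li \cite{HL} gave a short paraproduct proof for smooth solutions, with $\omega=0$ and the homogeneous norm.

The work closest to ours is that of Albritton and Bradshaw \cite{AB}, which simplifies a criterion of Gruji\'c \cite{Gru}. For data in $\mathbf L^p$, $p>n$, that are sparse in space or in frequency, they show that the heat flow lowers the norm faster than the Duhamel term raises it. They use this drop to lengthen the guaranteed existence time.

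We borrow that comparison of the two terms of (NS). Our simplification is to fix the time step $h$ once and for all, and to ask only that $u$ return to the same ball of $\Li$ after each step. This induction builds the continuation of $u$ directly. It needs no paraproduct, no norm of positive regularity, no Gronwall lemma and no separate blow-up criterion. Nor is the smoothness of $u$ used in the proof of \eqref{goal}: it follows afterwards from the same induction.

\begin{remark}
The proof gives a little more than \eqref{goal}. The field $\omega$ may be any element of the closure of $\Li$ in $\B$. Also, if $T^*<\infty$ and $t_0<T^*$, then
\[
\sup_{t_0\le t<T^*}\sqrt h\,\|e^{h\Delta}u(t)\|_\infty>\eta
\]
for \emph{every} sufficiently small $h>0$, with $\eta$ as in \eqref{const} below. See \cite{BG} for other criteria localized in frequency.
\end{remark}

May's consequence for the variation of $u$ follows at once.

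\begin{corollary}
If $T^*<\infty$, then $u\notin BV([0,T^*);\Bt)$.
\end{corollary}

\begin{proof}
Otherwise $u(t)$ would converge in the Banach space $\Bt$ as $t\to T^*$, and its limit $\omega$ would violate \eqref{goal}.
\end{proof}

We now list the classical facts on which the proof rests. The first is the qualitative theory needed to define $u$. We use no estimate of the time $\tau$ in (a).

\begin{theorem}[Kato; Furioli, Lemari\'e-Rieusset and Terraneo]\label{class}
Let $a\in\Ls$.

\noindent{\rm(a)} For some $\tau>0$ there is a solution $v$ on $[0,\tau]$ with datum $a$ such that $v(t)\in\Li$ for $0<t\le\tau$ {\rm\cite{Kat}}.

\noindent{\rm(b)} Two solutions with datum $a$ agree wherever both are defined {\rm(\cite{FLT}; for all $n\ge3$, see \cite{LM} or \cite[Ch.~27]{Lem})}.
\end{theorem}

We apply it through the following restarting rule.
\begin{itemize}
\item[(R)] \emph{If $0\le t<T^*$ and $v$ is a solution on $[0,h]$ with datum $u(t)$, then $t+h<T^*$ and $u(t+s)=v(s)$ for $0\le s\le h$.}
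\end{itemize}
Indeed, by the semigroup law, $u|_{[0,t]}$ followed by $v$ is a solution on $[0,t+h]$. By (a) it extends beyond $t+h$, so (b) and the maximality of $u$ give (R). Combining (R) with (a), we see that \emph{the times $t$ at which $u(t)\in\Li$ are dense in $[0,T^*)$.}

Next come two linear estimates, with constants $K$ and $A$ depending only on $n$:
\begin{align}
\|QF(t)\|_p&\le K\sqrt t\,\sup_{0\le s\le t}\|F(s)\|_p &&(1\le p\le\infty),\label{oseen}\\
\sqrt h\,\|e^{h\Delta}f\|_\infty&\le A\,\|f\|_{\B} &&(0<h\le1).\label{heat}
\end{align}
The first holds because $e^{t\Delta}\mathbb P\nabla\cdot$ is the convolution with a kernel of $L^1$ norm $C/\sqrt t$ \cite[Ch.~11]{Lem}. By dominated convergence, this also shows that $Q$ sends fields $F$ continuous in $L^n$ into $C([0,h];\Ls)$. The second is the easy half of the heat characterization of $\B$ \cite[Ch.~5]{Lem}. It follows by summing $\|e^{h\Delta}\Delta_jf\|_\infty\le C2^je^{-c4^jh}\|f\|_{\B}$ over $j\ge-1$. We set
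\begin{equation}\label{const}
\eta=\frac1{9K},\qquad \varepsilon_*=\frac{\eta}{A}.
\end{equation}

For the smoothness assertion only, we use the standard fact that a bounded solution of (NS) on $(0,T)\times\R^n$ with bounded datum is $C^\infty$ there \cite[Proposition~4.1]{KNSS}.

Our only lemma is a form of the local existence theorem for bounded data, which goes back to Leray \cite{Ler}; see also \cite{GIM}.

\begin{lemma}\label{step}
Let $h>0$, and let $a\in\Ls$ satisfy $\sqrt h\,\|a\|_\infty\le2\eta$. Then there is a solution $v$ on $[0,h]$ with datum $a$ such that
\begin{equation}\label{tube}
\sqrt h\,\|v(t)-e^{t\Delta}a\|_\infty\le\eta\qquad(0\le t\le h).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the set of all $v\in C([0,h];\Ls)$ satisfying \eqref{tube}. It contains $e^{t\Delta}a$, and it is closed, since $L^\infty$ bounds pass to $L^n$ limits. Each $v\in E$ satisfies $|v|\le3\eta/\sqrt h$, so $v\otimes v$ is continuous in $L^n$. For $v,w\in E$, estimate \eqref{oseen} with $p=\infty$ and with $p=n$ gives
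\begin{gather*}
\sqrt h\,\|Q(v\otimes v)(t)\|_\infty\le 9K\eta^2=\eta,\\
\|Q(v\otimes v-w\otimes w)(t)\|_n\le6K\eta\,\sup_{[0,h]}\|v-w\|_n=\tfrac23\sup_{[0,h]}\|v-w\|_n.
\end{gather*}
Hence $v\mapsto e^{t\Delta}a-Q(v\otimes v)$ is a contraction of $E$ into itself. Its fixed point is the required solution.
\end{proof}

\section{Proof of the theorem}

The first step is the induction. The other two apply it, at the maximal time and before the maximal time respectively.

\medskip
\noindent\textbf{Step 1.} \emph{Let $0\le t_0<T\le T^*$ with $T$ finite. Suppose that, for some $h>0$,}
\begin{equation}\label{hyp}
\sqrt h\,\|u(t_0)\|_\infty\le2\eta
\quad\text{and}\quad
\sqrt h\,\|e^{h\Delta}u(t)\|_\infty\le\eta\ \text{ for }t_0\le t<T.
\end{equation}
\emph{Then $T<T^*$, and $u$ is bounded on $[t_0,T]\times\R^n$.}

Put $t_k=t_0+kh$, and let $N$ be the first index with $t_N\ge T$. Suppose that $k<N$ and $\sqrt h\,\|u(t_k)\|_\infty\le2\eta$, as is the case for $k=0$. Lemma~\ref{step} with $a=u(t_k)$ and rule (R) show that $t_{k+1}<T^*$, that $|u|\le3\eta/\sqrt h$ on $[t_k,t_{k+1}]\times\R^n$, and that
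\[
\sqrt h\,\|u(t_{k+1})\|_\infty\le\sqrt h\,\|e^{h\Delta}u(t_k)\|_\infty+\eta\le2\eta.
\]
By induction, $T\le t_N<T^*$ and $|u|\le3\eta/\sqrt h$ on $[t_0,t_N]\times\R^n$.

\medskip
\noindent\textbf{Step 2.} \emph{Proof of \eqref{goal}.}

Suppose that $T^*<\infty$ and that \eqref{goal} fails for some $\omega$. The failure is a strict inequality, so by density we may take $\omega$ bounded. Choose $\varepsilon<\varepsilon_*$ and $t_0<T^*$ such that $\|u(t)-\omega\|_{\B}\le\varepsilon$ on $[t_0,T^*)$. Increasing $t_0$ if necessary, we may assume that $u(t_0)\in\Li$. By \eqref{heat},
\[
\sqrt h\,\|e^{h\Delta}u(t)\|_\infty\le A\varepsilon+\sqrt h\,\|\omega\|_\infty
\qquad(t_0\le t<T^*,\ 0<h\le1).
\]
Since $A\varepsilon<\eta$, both conditions in \eqref{hyp} hold with $T=T^*$ when $h$ is small. Step~1 then gives $T^*<T^*$, a contradiction.

\medskip
\noindent\textbf{Step 3.} \emph{Smoothness.}

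We use the compactness of the trajectory, as in the first step of \cite{May}. Let $0<t_0<T<T^*$ with $u(t_0)\in\Li$. By Young's inequality, the operators $\sqrt h\,e^{h\Delta}:\Ln\to\Li$ are bounded uniformly in $h$. As $h\to0$ they tend to zero at each point of the dense subspace $\Ln\cap\Li$, hence uniformly on the compact set $u([t_0,T])$. So \eqref{hyp} holds for small $h$.

By Step~1, $u(t_0+\cdot)$ is a bounded solution on $[0,T-t_0]$, and therefore $u$ is smooth on $(t_0,T)\times\R^n$. Since $t_0$ can be taken arbitrarily close to $0$ and $T<T^*$ is arbitrary, Theorem~\ref{main} is proved. \qed

\end{document}
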